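\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\let\epsilon\varepsilon
\let\phi\varphi
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\til}{\operatorname{til}}

\begin{document}
\title[Long powers of tight cycles and clique factors]{Long powers of tight cycles and clique factors in 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypergraphs, P\'osa--Seymour conjecture, Hajnal--Szemer\'edi theorem}
\subjclass[2020]{Primary: 05C65. Secondary: 05C35, 05C38, 05C70.}

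\begin{abstract}
We prove that every large $3$-uniform hypergraph on $n$ vertices with minimum pair-degree at least $\bigl(1-(8-o(1))\frac{\log t}{t^2}\bigr)n$ contains the $(t-2)$-nd power of a tight cycle through all but $t^{-2+o(1)}n$ vertices, where $o(1)$ refers to $t\to\infty$. The constant $8$ and the exponent $-2$ are best possible. This is an asymptotically sharp, almost spanning version of the P\'osa--Seymour conjecture for $3$-uniform hypergraphs. We deduce that the pair-degree threshold for a $K_t^{(3)}$-factor is asymptotically the threshold for every vertex to lie in a~$K_t^{(3)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Graphs}
By the theorem of Hajnal and Szemer\'edi~\cite{HS}, a graph whose order $n$ is divisible by $t$ and whose minimum degree is at least $(1-1/t)n$ can be partitioned into copies of $K_t$. P\'osa (for $t=3$) and Seymour conjectured that this degree even forces the $(t-1)$-st power of a Hamiltonian cycle. Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} confirmed the conjecture for large $n$. Thus in graphs the thresholds for a single clique, for a clique through every vertex, for a clique factor, and for a long or spanning power of a cycle all have the form $1-(1+o(1))/t$. We study the corresponding thresholds for $3$-uniform hypergraphs.

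\subsection{Powers of cycles in hypergraphs}
Unless stated otherwise, hypergraphs are $3$-uniform. The \emph{minimum pair-degree} $\delta_2(H)$ is the least number of edges of $H$ containing a given pair of vertices. A \emph{clique} is a set of vertices all of whose triples are edges, and $K_t$ denotes a clique of size $t$. A \emph{$K_t$-path} is a sequence of distinct vertices in which any $t$ consecutive ones form a clique, and a \emph{$K_t$-cycle} is a cyclic sequence with this property. So a $K_t$-cycle is the $(t-2)$-nd power of a tight cycle. A \emph{$K_t$-factor} is a partition of the vertex set into copies of $K_t$. Logarithms are natural.

R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS} showed that $\delta_2(H)\ge(1/2+o(1))n$ forces a Hamiltonian $K_3$-cycle. Bedenknecht and Reiher~\cite{BR} began the study of higher powers and obtained a Hamiltonian $K_4$-cycle from $\delta_2(H)\ge(4/5+o(1))n$. Their constant was lowered to $7/9$ by Bandyopadhyay, Lo, and Mycroft~\cite{BLM}. For general $t$, Pavez-Sign\'e, Sanhueza-Matamala, and Stein~\cite{PSS} proved that the constant $1-\bigl(\binom{t-1}{2}+t-2\bigr)^{-1}$ suffices.

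Let $\til(t)$ be the infimum of all $d$ such that every sufficiently large hypergraph $H$ on $n$ vertices with $t\mid n$ and $\delta_2(H)\ge dn$ has a $K_t$-factor. Define $\cov(t)$ in the same way for the property that every vertex lies in a $K_t$, without the condition $t\mid n$. This covering threshold was investigated by Falgas-Ravry and Zhao~\cite{FZ}, and clearly $\cov(t)\le\til(t)$. It is known that $\til(4)=3/4$, see~\cite{KM,LM}. Lo and Markstr\"om~\cite{LM} showed that the order of $1-\til(t)$ lies between $1/t^2$ and $(\log t)/t^2$. For a single copy of $K_t$ the threshold is $1-\Theta((\log t)/t^2)$, see~\cite{KMV,LZ}.

\subsection{Long cycles and factors}
Our main result locates the point at which the longest $K_t$-cycle guaranteed by the pair-degree jumps from a vanishing proportion of the vertices to almost all of them.

\begin{thm}\label{thm:main}
For every $\gamma>0$ there is $t_0$ such that the following holds for all $t\ge t_0$ and all sufficiently large $n$.
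\begin{enumerate}[label=\upshape(\alph*)]
\item Every $n$-vertex hypergraph $H$ with $\delta_2(H)\ge\bigl(1-(8-\gamma)\frac{\log t}{t^2}\bigr)n$ contains a $K_t$-cycle that misses at most $\frac{\log^5t}{t^2}n$ vertices.
\item Some $n$-vertex hypergraph $H$ with $\delta_2(H)\ge\bigl(1-(8+\gamma)\frac{\log t}{t^2}\bigr)n$ contains no $K_t$-path on more than $n/t$ vertices.
\item In some $n$-vertex hypergraph $H$ with $\delta_2(H)\ge\bigl(1-(6+\gamma)\frac{\log t}{t^2}\bigr)n$ at least $\bigl\lfloor\frac{6\log t}{t^2}n\bigr\rfloor$ vertices lie in no $K_t$.
\end{enumerate}
\end{thm}

Part~(c) shows that the number of missed vertices in~(a) is optimal up to the power of the logarithm. It also shows that, unlike in graphs, the spanning and the almost spanning problem have asymptotically different answers.

Since $6<8$, cycles as in~(a) are available whenever the pair-degree forces every vertex to lie in a clique. This leads to the following analogue of the Hajnal--Szemer\'edi theorem. It says that for large cliques the obvious local obstruction is asymptotically the only one.

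\begin{thm}\label{thm:factor}
We have $1-\til(t)=(1+o(1))\bigl(1-\cov(t)\bigr)$ as $t\to\infty$.
\end{thm}

We do not determine the threshold for a \emph{Hamiltonian} $K_t$-cycle, nor the constant in $1-\cov(t)$. By~(c) neither constant exceeds $6$. Proving that one of them equals $6$ would show that every partial Steiner triple system on $r$ points has an independent set of size $(1-o(1))\sqrt{3r\log r}$, as conjectured by Eustis and Verstra\"ete~\cite{EV}. To see this, use such a system as $A$, together with a single vertex as $Z$, in the construction for~(c) below.

\subsection{Constructions}
As in~\cite{LM,LZ} we blow up a sparse hypergraph of non-edges. The count in~(b) follows the overlap arguments for independent sets in random graphs, in the form used by Wein~\cite{Wein}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)} and \textup{(c)}]
We may assume $\gamma\le1$. Put $r=\lceil t^2\log t\rceil$ and let $A$ be the binomial random hypergraph on $[r]$ with edge probability $p=(C+\gamma/2)(\log t)/t^2$, where $C=8$ for~(b) and $C=6$ for~(c). By Chernoff's inequality, with probability $1-o(1)$ all pair-degrees of $A$ are at most $(1+o(1))pr$. Take classes $V_1,\dots,V_r$ of almost equal size. Declare a triple to be a non-edge if it lies inside one class or meets three classes forming an edge of $A$. A clique has at most two vertices in each class, and the classes it meets are independent in $A$.

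For~(b) let $H$ be this hypergraph on $n$ vertices. It has the required pair-degree. Put $\delta=\gamma/100$, $u=\lfloor t/2\rfloor$, $k=\lceil\delta t\rceil$, and $J=\lceil\delta^{-2}\rceil$. A \emph{ladder} is a sequence $S_0,\dots,S_J$ of $u$-subsets of $[r]$ in which every $S_i$ with $i\ge1$ has exactly $k$ elements outside $S_0\cup\dots\cup S_{i-1}$. The number of ladders is at most
\[
\binom ru\left(\binom rk2^{u+Jk}\right)^{J}=\exp\bigl((1+o(1))(u+Jk)\log t\bigr)\,.
\]
The sets of a ladder contain at least $Jk\binom{u-k}2$ distinct triples, and $p\binom{u-k}2\ge(1+\delta)\log t$. Since $\delta Jk\ge t$, with probability $1-o(1)$ no ladder consists of independent sets. Fix such an $A$.

Consider a $K_t$-path on more than $n/t$ vertices and call any $t$ consecutive vertices a window. Every window meets at least $u$ classes. Let $S_0$ consist of $u$ classes met by the first window. Suppose that $S_0,\dots,S_{i-1}$ have been chosen, where $i\le J$, and let $U$ be their union. The classes in $U$ contain only $O(tn/r)=o(n/t)$ vertices. Hence some window has at least $2k$ vertices outside them, and so meets at least $k$ classes outside $U$. The first window with the latter property meets at least $u-k$ classes in $U$, because it either is the first window of the path or meets exactly $k$ classes outside $U$. This yields $S_i$. We end up with a ladder of independent sets, which is a contradiction.

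For~(c) note that $\binom r{t-2}(1-p)^{\binom{t-2}3}=o(1)$. So we may assume that $A$ has no independent set of size $t-2$. Let $V(H)$ consist of $V_1,\dots,V_r$ and a further set $Z$ of size $\lfloor6n(\log t)/t^2\rfloor$. As additional non-edges take the triples inside $Z$ and the triples with one vertex in $Z$ and two vertices in the same class $V_i$. The pair-degree is again as required. A clique meeting $Z$ has at most two vertices in $Z$ and at most one in each class, so it has fewer than $t$ vertices.
\end{proof}

\section{Building long cycles}\label{sec:idea}

In this section we reduce Theorem~\ref{thm:main}(a) to three propositions. The first replaces a sequence of counterexamples by a random object. Let the $\xi_S$ be independent uniform random variables in $[0,1]$, indexed by the non-empty sets $S\subseteq\NN$ with $|S|\le t$. We write $\xi_u$ and $\xi_{uv}$ for $\xi_{\{u\}}$ and $\xi_{\{u,v\}}$.

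\begin{dfn}\label{dfn:barrier}
An \emph{$(\epsilon,\kappa)$-barrier} consists of a random hypergraph $H$ on $\NN$, a random colouring $\chi$ of its copies of $K_t$ by positive integers, and measurable functions $w_1,w_2,\ldots\colon[0,1]\to[0,1]$. Whether a triple is an edge, and which colour a $K_t$ receives, are given by fixed measurable functions of the variables indexed by its subsets. Moreover, the following hold almost surely.
\begin{enumerate}[label=\upshape(B\arabic*)]
\item\label{B1} $\PP(123\notin E(H)\mid\xi_1,\xi_2,\xi_{12})\le\epsilon$.
\item\label{B2} Two copies of $K_t$ sharing $t-1$ vertices have the same colour.
\item\label{B3} Every copy $K$ of $K_t$ satisfies $\sum_{v\in K}w_{\chi(K)}(\xi_v)\ge1$.
\item\label{B4} $\int_0^1w_i\le(1-\kappa)/t$ for every $i$.
\end{enumerate}
\end{dfn}

\begin{prop}[Limit Lemma]\label{p:limit}
Let $t\ge3$ and $\epsilon,\kappa>0$. Suppose that for infinitely many $n$ there is an $n$-vertex hypergraph with minimum pair-degree at least $(1-\epsilon)n$ and no $K_t$-cycle on at least $(1-2\kappa)n$ vertices. Then there is an $(\epsilon,\kappa)$-barrier.
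\end{prop}

The second proposition produces a random sequence of sets in which any $T$ consecutive ones contain about $s$ points and almost no forbidden triples. It also gives good control of the distribution of these points.

\begin{prop}[Nibble Lemma]\label{p:nibble}
Let $0<\delta\le1/100$, let $s$ be sufficiently large, and put
\[
T=\lceil\log^3s\rceil\,,\qquad m=s/T\,,\qquad\theta=2(1-\delta)(\log s)/s^2\,.
\]
Let $(\Omega,\mu)$ be an atomless probability space. Let $\cB\subseteq\Omega^3$ be symmetric and measurable, with $\mu(\{z\colon(x,y,z)\in\cB\})\le\theta$ for all $x,y$. Then there are disjoint random subsets $X_1,\dots,X_{10T}$ of a finite sample of independent points with law $\mu$, and a $\sigma$-algebra $\cF$ determining $X_1,\dots,X_{4T}$, with the following properties.
\begin{enumerate}[label=\upshape(N\arabic*)]
\item\label{N1} With probability at least $1-s^{-20}$ we have $|X_j|\ge(1-o(1))m$ for all $j$, and $\cB$ is disjoint from $X_i\times X_j\times X_k$ whenever $i<j<k<i+T$.
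\item\label{N2} For $h\le\log^3s$, indices $j_1,\dots,j_h$, and measurable $\phi\ge0$ we have
\[
\EE\sum\phi(x_1,\dots,x_h)\le2m^h\int\phi\,d\mu^h\,,
\]
where the sum is over distinct $x_1\in X_{j_1},\dots,x_h\in X_{j_h}$. If all indices exceed $6T$, the same holds conditionally on $\cF$.
\item\label{N3} For $j>6T$ and measurable $\phi\ge0$ we have $\EE\bigl[\sum_{x\in X_j}\phi(x)\mid\cF\bigr]\ge(1-o(1))m\int\phi\,d\mu$.
\end{enumerate}
The terms $o(1)$ depend on $\delta$ and $s$ only.
\end{prop}

Applied directly to vertices, this would lead to the constant $2$. We gain a further factor of $4$ by using every point twice, that is, by choosing about $t/2$ pairs of very similar vertices. Such a pair has few common non-neighbours, just like any other pair. The difficulty is that similar vertices need not have similar links. We overcome it by resampling some of the variables $\xi_S$ with $|S|\ge2$. The outcome is the following.

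\begin{prop}\label{p:none}
Let $0<\gamma\le1$ and let $t$ be sufficiently large. For $\epsilon=(8-\gamma)(\log t)/t^2$ and $\kappa=(\log^5t)/(2t^2)$ there is no $(\epsilon,\kappa)$-barrier.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)} based on Propositions~\ref{p:limit} and~\ref{p:none}]
We may assume $\gamma\le1$. If the assertion failed for some large $t$ and infinitely many $n$, then Proposition~\ref{p:limit} would give a barrier that Proposition~\ref{p:none} excludes.
\end{proof}

The three propositions are proved in Sections~\ref{sec:limit}--\ref{sec:couples}, and Theorem~\ref{thm:factor} is proved in Section~\ref{sec:factor}.

\section{Limit Lemma}\label{sec:limit}

The \emph{tight components} of a $t$-uniform hypergraph are the classes of the equivalence relation on its edges generated by sharing $t-1$ vertices. We use the following consequence of the regular slice lemma and the cycle embedding lemma of Allen, B\"ottcher, Cooley, and Mycroft~\cite{ABCM}.

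\begin{lemma}\label{lm:slice}
Given $t\ge3$ and $\psi>0$, for every $t$-uniform hypergraph $G$ on sufficiently many vertices there is a $t$-uniform hypergraph $R$ on $r\ge1/\psi$ vertices such that
\begin{enumerate}[label=\upshape(\roman*)]
\item the homomorphism densities in $G$ and in $R$ of any $t$-uniform hypergraph on at most $1/\psi$ vertices differ by at most $\psi$;
\item if a tight component of $R$ has a fractional matching of size $\nu r/t$ with $\nu>\psi$, then $G$ contains a tight cycle on at least $(\nu-\psi)|V(G)|$ vertices.
\end{enumerate}
\end{lemma}

In~\cite{ABCM} the reduced hypergraph is weighted. One obtains $R$ from it by deleting the irregular and the sparse $t$-sets and keeping every other $t$-set independently with probability equal to its weight. With sufficiently many clusters this preserves the densities in~(i) up to a small error, and~(ii) passes to subhypergraphs.

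\begin{proof}[Proof of Proposition~\ref{p:limit}]
Let $H_n$ be the given hypergraphs and let $G_n$ be the $t$-uniform hypergraph formed by the copies of $K_t$ in $H_n$. Tight cycles of $G_n$ are $K_t$-cycles of $H_n$. Apply Lemma~\ref{lm:slice} with $\psi$ tending to zero slowly, obtaining $R_n$. Number the tight components of $R_n$ by decreasing size and colour each edge with the number of its component.

By~(ii) and linear programming duality, for large $n$ the $i$-th component has a fractional vertex cover $y_i\colon V(R_n)\to[0,1]$ of average value at most $(1-\kappa)/t$. Put $y_i=0$ if there is no $i$-th component. Let $d_i\le1/i$ be the edge density of the $i$-th component. Different components have disjoint shadows, so the Kruskal--Katona theorem gives $\sum_id_i^{1-1/t}=O_t(1)$. Therefore $\sum_{i>I}d_i=O_t(I^{-1/t})$, uniformly in $n$.

Sample an infinite sequence of independent uniform vertices of $R_n$ and record the edges, their colours, and the values $y_i$. The last estimate shows that the laws of these exchangeable arrays form a tight family. Along a subsequence they converge to a coloured $t$-uniform hypergraph $R$ on $\NN$ with vertex marks $y_i(v)$. Along a further subsequence the samples from $H_n$ converge to a hypergraph $H$ on $\NN$. By~(i), the copies of $K_t$ in $H$ have the same law as the edges of $R$. Couple the two structures so that these $t$-uniform hypergraphs coincide and the structures are conditionally independent given this common part. The result is again exchangeable.

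Almost surely, edges of $R$ sharing $t-1$ vertices have the same colour, and every edge $K$ of colour $i$ satisfies $\sum_{v\in K}y_i(v)\ge1$. Indeed, these are closed conditions that hold before passing to the limit. Hoeffding's inequality bounds the upper tails of sample averages uniformly in $n$. Hence, almost surely, the limiting average of $y_i(v)$ over $v\in\NN$ is at most $(1-\kappa)/t$, and the limiting frequency of the vertices $v$ with $12v\notin E(H)$ is at most $\epsilon$.

By the Aldous--Hoover theorem (see~\cite[Theorem~7.22]{Kal}), each entry of our array is a fixed measurable function of the variables $\xi_S$ indexed by the subsets of its index set, including one further variable $\xi_\varnothing$. Fix a typical value of $\xi_\varnothing$. Then $y_i(v)=w_i(\xi_v)$ for suitable functions $w_i$. Properties \ref{B2} and \ref{B3} hold, and \ref{B1} and \ref{B4} follow from the law of large numbers.
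\end{proof}

\section{Nibble Lemma}\label{sec:nibble}

We prove Proposition~\ref{p:nibble} by the semi-random method, which was first applied to independent sets in hypergraphs in~\cite{AKPSS}. The usual equalising coin flips make all survival probabilities exact.

\subsection{The process}
For $0\le r\le T-1$ put
\[
\alpha_r=(1+\delta/10)\theta m^2r\,,\qquad q_r=\exp(-\alpha_1-\dots-\alpha_r)\,,
\]
and let $q=q_{T-1}$, $S=\lceil s^{2-\delta/2}\rceil$, and $p=m/(Sq)$. Then
\begin{equation}\label{eq:par}
q\ge s^{-1+0.9\delta}\,,\qquad p\le s^{-0.4\delta}\,,\qquad\theta S\le s^{-0.49\delta}\,,\qquad\sum_r\alpha_r^2=o(1)\,.
\end{equation}

Sample $10T$ consecutive \emph{blocks} of $S$ independent points with law $\mu$, called \emph{candidates}. Say that $x,x'\in\Omega$ \emph{overlap} if
\[
\mu^2\bigl(\{(a,b)\colon(x,a,b),(x',a,b)\in\cB\}\bigr)\ge s^{-\delta/4}\theta\,.
\]
The integral of the left side over $x'$ is at most $\theta^2$. So the points overlapping a given one have measure at most $s^{\delta/4}\theta$. Discard every candidate that overlaps an earlier candidate from its own block or from one of the $T$ preceding blocks. A candidate is discarded with probability at most $s^{-\delta/5}$, both conditionally on its own value and conditionally on the earlier candidates. The remaining candidates are initially \emph{alive}.

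There are rounds $i=2-T,\dots,10T$. In round $i\ge1$ every alive candidate of block $i$ is \emph{chosen} independently with probability $p$, and the chosen ones form $X_i$. For $i\le0$ nothing is chosen. In the same round every alive candidate $x$ in a block $j$ with $i<j<i+T$ undergoes its $r$-th \emph{test}, where $r=i-j+T$. Let $N(x)$ be the set of alive $z$ in block $i$ such that $(x,z,a)\in\cB$ for some $a\in X_{i'}$ with $j-T<i'<i$. There are at most $r-1$ such indices $i'$. Call the round \emph{regular} if at its start
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $p|N(x)|\le(1+\delta/20)\theta m^2r$ for every $x$ awaiting its $r$-th test;
\item\label{R2} $p|N(x)\cap N(x')|\le s^{-\delta/5}$ for all distinct $x,x'$ awaiting a test;
\item\label{R3} for each $r$, every $z$ lies in $N(x)$ for at most $s^{-1/2}Sq_{r-1}$ of the candidates $x$ awaiting their $r$-th test.
\end{enumerate}
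In a regular round we kill $x$ if a member of $N(x)$ is chosen. We also kill it by an independent coin flip, whose bias makes the total survival probability exactly $e^{-\alpha_r}$. This is possible because \ref{R1} gives $(1-p)^{|N(x)|}\ge e^{-\alpha_r}$. The coin kills $x$ with probability at most $\alpha_r-p|N(x)|$. In an irregular round each tested candidate simply survives independently with probability $e^{-\alpha_r}$.

Let $\cF$ be generated by the candidates in the first $5T$ blocks and the random choices in the rounds $i\le4T$.

\subsection{Correlations}
Consider a regular round and a set $J$ of tested candidates. By \ref{R2} and the inequality $|\bigcup N(x)|\ge\sum|N(x)|-\sum|N(x)\cap N(x')|$, the probability that all of $J$ survives is at most $\exp(|J|^2s^{-\delta/5})$ times the product of the individual survival probabilities. Conditioning on certain candidates being chosen in this round can only decrease it. In an irregular round the same bound is trivial.

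Now prescribe a \emph{fate} for each of at most $\log^3s$ distinct candidates. A fate is either ``survives its first $r$ tests'', of weight $q_r$, or ``is chosen'', of weight $qp=m/S$. Multiplying over the rounds, we obtain
\begin{equation}\label{eq:fate}
\PP(\text{all these fates occur}\mid\text{candidates})\le2\cdot(\text{product of their weights})\,.
\end{equation}
For candidates in blocks $j>6T$ this also holds conditionally on $\cF$, since all their tests take place after round $4T$. The values of these candidates are independent of $\cF$, and \ref{N2} follows. Furthermore, such a candidate is discarded only on account of candidates beyond block $5T$. If it is not discarded, then it is chosen with conditional probability exactly $m/S$. This proves \ref{N3}.

\subsection{All rounds are regular}\label{sub:moments}
Put $h=\lceil\log^2s\rceil$. Fix one or two candidates. Let $Y$ count configurations of at most three other candidates, with prescribed blocks and fates, that form prescribed triples of $\cB$ with the fixed ones. We bound $\EE Y^h$ by expanding it as a sum over $h$-tuples of configurations and applying~\eqref{eq:fate}. We then integrate out the \emph{new} candidates of the last configuration, meaning those that occur in no earlier one, and continue backwards. Integrating out a member of a triple of $\cB$ gives a factor of at most $\theta$. Thus $\EE Y^h\le2M^h$, provided that $M$ bounds the total weight of the ways of adding one configuration to fewer than $h$ given ones. By Markov's inequality,
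\begin{equation}\label{eq:moment}
\PP\bigl(Y>(1+\delta/30)M\bigr)\le s^{-100}\,.
\end{equation}

For \ref{R1} fix $x$ and count the pairs $(z,a)$ in the definition of $N(x)$. The alive candidates $z$ have total weight $Sq=m/p$, and the chosen candidates $a$ have total weight at most $(r-1)m\le s$. Distinguishing whether two, one, or none of $z,a$ are new, we get the bound
\[
\theta m^2(r-1)/p+h(\theta Sq+\theta s)+h^2\,.
\]
Since $\theta m^2/p\ge s^{0.3\delta}$, we may take $M=\theta m^2r/p$.

For \ref{R2} fix $x$ and $x'$. We may assume that they do not overlap, as otherwise one of them was discarded. First count the pairs $(z,a)$ with $(x,z,a),(x',z,a)\in\cB$. Here we may take $M=s^{-\delta/4}\theta Sqs+2h^2$. Next count the triples $(z,a,a')$ with $a\ne a'$ and $(x,z,a),(x',z,a')\in\cB$. Those in which $z$ is new contribute at most $Sq(\theta s)^2+4h\,\theta s\,\theta Sq+4h^2\theta Sq$, and the others at most $h(\theta s+2h)^2$. So we may take $M=O(h^3)$. In both cases $pM=o(s^{-\delta/5})$.

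For \ref{R3} fix $z$ and count the pairs $(x,a)$. We may take $M=\theta sSq_{r-1}+2h^2$, which is $o(s^{-1/2}Sq_{r-1})$ because $Sq\ge s$.

By~\eqref{eq:moment} and a union bound, all rounds are regular with probability at least $1-s^{-90}$. In this case the second assertion of \ref{N1} holds by construction.

\subsection{Sizes}
By Chernoff's inequality, with probability $1-o(s^{-90})$ every block starts with $(1-o(1))S$ alive candidates. Suppose that a block has $A\ge Sq_{r-1}/2$ alive candidates before its $r$-th test and that the round is regular. The number of candidates killed in this block is at most the number of its fatal coin flips plus the number of pairs $(z,x)$ with $z\in N(x)$ chosen. This is a sum of independent random variables with total mean at most $\alpha_rA$, each of which is at most $2s^{-1/2}A$ by \ref{R3}. Hence it exceeds $(\alpha_r+s^{-1/5})A$ with probability at most $\exp(-\Omega(s^{1/10}))$.

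By~\eqref{eq:par} we have $\prod_{r'\le r}(1-\alpha_{r'}-s^{-1/5})=(1-o(1))q_r$, uniformly in $r$. So with probability $1-O(s^{-90})$ every block has at least $(1-o(1))Sq$ alive candidates after its last test. One more application of Chernoff's inequality completes the proof of \ref{N1} and of Proposition~\ref{p:nibble}. \qed

\section{Couples}\label{sec:couples}

This section contains the proof of Proposition~\ref{p:none}. Suppose that an $(\epsilon,\kappa)$-barrier is given. Put
\[
\delta=\gamma/100\,,\qquad\rho=\delta^8/2\,,\qquad s=\lceil(1+4\delta)t/2\rceil\,,
\]
and define $T$, $m$, and $\theta$ as in Proposition~\ref{p:nibble}. Since $(1-\gamma/8)(1+4\delta)^2<(1-\delta)^2$, we have
\begin{equation}\label{eq:theta}
\epsilon/(1-\delta)\le\theta
\end{equation}
for large $t$. Implicit constants depend on $\gamma$ only.

\subsection{The space of couples}
Let $N$ be a large integer. A \emph{couple} $x$ consists of two vertices $x^0,x^1$ together with the values $\xi_{x^0}$, $\xi_{x^1}$, and $\xi_{x^0x^1}$. Let $(\Omega,\mu)$ be the space of these values with the following law. The values $\xi_{x^0}$ and $\xi_{x^0x^1}$ are independent and uniform, and given them, $\xi_{x^1}$ is uniform in the dyadic interval of length $2^{-N}$ containing $\xi_{x^0}$. Note that $\mu$ is absolutely continuous and that $\xi_{x^1}$ is uniform in $[0,1]$ as well.

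For a set $\beta$ of at least two couples let $\pi_\beta$ be the vector of all variables $\xi_S$ for which $S$ consists of vertices of these couples and meets each of them. Initially all these vectors are independent and uniform. We consider two kinds of events.
\begin{itemize}
\item For $\beta=\{x,y,z\}$ let $A_\beta$ be the event that one of the eight triples $x^ay^bz^c$ is a non-edge. It depends on the three couples and on $\pi_{xy},\pi_{xz},\pi_{yz},\pi_\beta$, which we call the \emph{variables of $\beta$}.
\item Let $A_{x,y}$ be the event that $x^0x^1y^0$ or $x^0x^1y^1$ is a non-edge. It depends on $x$, $y$, and $\pi_{xy}$.
\end{itemize}
For independent couples with law $\mu$, property \ref{B1} yields, almost surely,
\begin{equation}\label{eq:fresh}
\PP(A_{xyz}\mid x,y,\pi_{xy})\le8\epsilon\qquad\text{and}\qquad\PP(A_{x,y}\mid x)\le2\epsilon\,.
\end{equation}

Let $W(\xi_1,\xi_2,\xi_3)=\PP(123\notin E(H)\mid\xi_1,\xi_2,\xi_3)$ and
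\[
\cB=\{(x,y,z)\in\Omega^3\colon W(\xi_{x^0},\xi_{y^0},\xi_{z^0})>1-\delta\}\,.
\]
By \ref{B1}, Markov's inequality, and~\eqref{eq:theta}, the set $\cB$ satisfies the hypothesis of Proposition~\ref{p:nibble} after the removal of a null set. Call a triple $\beta\notin\cB$ of couples \emph{exceptional} if $\PP(A_\beta\mid\beta)>1-\rho$.

\begin{lemma}\label{lm:exc}
The measure of the exceptional triples tends to zero as $N\to\infty$.
\end{lemma}

\begin{proof}
Suppose first that we replace $\xi_{x^1},\xi_{y^1},\xi_{z^1}$ by $\xi_{x^0},\xi_{y^0},\xi_{z^0}$. Apply the Cauchy--Schwarz inequality three times, each time duplicating the variables that involve one of the three vertices. This shows that all eight triples are edges with conditional probability at least $(1-W(\xi_{x^0},\xi_{y^0},\xi_{z^0}))^8$. Almost everywhere outside $\cB$ this is at least $2\rho$.

The indicator function of $123\in E(H)$ is the $L^1$-limit of its averages over dyadic intervals in the coordinates $\xi_1,\xi_2,\xi_3$. So the probability that our replacement changes the status of one of the eight triples tends to zero as $N\to\infty$. The claim follows from Markov's inequality.
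\end{proof}

Fix $N$ such that this measure is at most $s^{-100}$. No later estimate depends on $N$.

Write $x\to y$ if $A_{x,y}$ occurs for the initial value of $\pi_{xy}$, or if $\PP(A_{x,y}\mid x,y)>\rho/12$. By~\eqref{eq:fresh} and Markov's inequality,
\begin{equation}\label{eq:arrow}
\PP(x\to y\mid x)=O(\epsilon)\,.
\end{equation}
Call $y\in\Omega$ \emph{special} if $\PP(x\to y\mid y)>1/\log^3s$. The special couples have measure
\begin{equation}\label{eq:special}
\sigma=O\bigl((\log^4s)/s^2\bigr)\,.
\end{equation}

A triple $\beta$ is \emph{active} if $A_\beta$ occurs for the initial variables. It is \emph{repairable} if, given its couples, with probability at least $\rho/2$ neither $A_\beta$ nor any of the six events $A_{x,y}$ with $x,y\in\beta$ occurs. For every repairable $\beta$ let $\pi^\beta$ be an independent \emph{spare sample} of the variables of $\beta$, conditioned on avoiding these seven events. Its density is at most $2/\rho$.

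\subsection{Conflicts}
Apply Proposition~\ref{p:nibble} to $\cB$ and generate all initial variables and spare samples for the couples in $X_1,\dots,X_{10T}$. A \emph{window} is a union of $T$ consecutive sets $X_j$, and a set of couples is \emph{close} if it lies in a window. A \emph{conflict} is a set of one of the following forms.
\begin{enumerate}[label=(C\arabic*),start=0]
\item\label{C0} A single special couple.
\item\label{C1} A close triple in $\cB$, two of whose members lie in the same set $X_j$.
\item\label{C2} The union of two close active triples that share two couples.
\item\label{C3} A union $\beta\cup\beta_1\cup\dots\cup\beta_k$ of close triples, where $1\le k\le3$. Here the $\beta_i$ are active and repairable, they meet $\beta$ in distinct pairs, and their third members are distinct. Moreover, $A_\beta$ occurs if each $\pi_{\beta\cap\beta_i}$ is replaced by its value in $\pi^{\beta_i}$.
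\end{enumerate}
A conflict has at most six members, whose indices $j$ differ by less than $2T$. Whether a set is a conflict depends only on its couples and on the variables and spare samples attached to its subsets.

In view of \ref{N2}, we define the \emph{weight} of a family of conflicts by summing over the indices of their members, integrating each member against $m\mu$, and taking the expectation over the variables. For conflicts through a given $x$, the couple $x$ and its index are kept fixed.

\begin{lemma}\label{lm:weight}
For almost every $x\in\Omega$ and every index of $x$, the conflicts of types \ref{C1}--\ref{C3} through $x$ have weight $O(1/\log^2s)$.
\end{lemma}

\begin{proof}
Type \ref{C1} contributes $O(ms\theta)=O(1/\log^2s)$. For type \ref{C3} we first replace the values taken from spare samples by independent uniform ones, at the cost of a factor $(2/\rho)^3$. Types \ref{C2} and \ref{C3} then consist of $k+1$ triples on $k+3$ couples, where $1\le k\le3$, and for each triple an event of the form $A_\beta$ has to occur.

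Order the triples so that the first one contains $x$ and each later one has a couple that lies in no earlier triple. Integrate these couples and the variables involving them in reverse order, and finally integrate a member of the first triple other than $x$. By~\eqref{eq:fresh} every triple gives a factor of at most $8\epsilon$. So the weight is $O(s^{k+2}\epsilon^{k+1})=s^{-k+o(1)}$.
\end{proof}

Go through the conflicts in increasing order of their largest index and greedily select a maximal family of disjoint ones. \emph{Delete} all their members. In addition, delete $x$ whenever $x\to y$ for a non-special $y$ close to $x$. The remaining couples and their vertices are called \emph{survivors}. No conflict consists of survivors only, and $x\to y$ holds for no close pair of survivors.

\begin{lemma}\label{lm:few}
With probability at least $1-2s^{-20}$ only $O(s/\log s)$ couples are deleted.
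\end{lemma}

\begin{proof}
By Lemma~\ref{lm:weight} and~\eqref{eq:special}, all conflicts together have weight $O(s/\log^2s)$. Let $h=\lceil\log s\rceil$. Given the couples, disjoint conflicts depend on independent variables. So by \ref{N2} the expected number of $h$-tuples of disjoint conflicts is at most $2\bigl(O(s/\log^2s)\bigr)^h$. A family of $s/\log s$ disjoint conflicts contains at least $\bigl(s/(2\log s)\bigr)^h$ such tuples. Hence it exists with probability at most $s^{-20}$.

Let $Y$ count the close pairs $(x,y)$ with $x\to y$ and $y$ not special. We argue as in Subsection~\ref{sub:moments}, with $h=\lceil\log^2s\rceil$ and with \ref{N2} in place of~\eqref{eq:fate}. If $y$ is new we use~\eqref{eq:arrow}, and if only $x$ is new we use that $y$ is not special. This gives $\EE Y^h\le2M^h$ with
\[
M=O\bigl(s^2\epsilon+hs\epsilon+hs/\log^3s+h^2\bigr)=O(s/\log s)\,.
\]
So $Y\le2M$ with probability at least $1-s^{-20}$.
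\end{proof}

\subsection{Repairing the survivors}
The next step resembles a single round of the resampling algorithm of Moser and Tardos~\cite{MT}. For every close, active, and repairable triple $\beta$ of survivors, replace the variables of $\beta$ by $\pi^\beta$. By \ref{C2} no two such triples share a pair, so this is well defined. From now on edges and colours are computed from these final values.

Attach variables and spare samples to the whole finite sample of Proposition~\ref{p:nibble}. Then the final assignment is one of finitely many assignments, each of which has an absolutely continuous law. Consequently, \ref{B2} and \ref{B3} still hold almost surely.

Let $\mathcal E$ be the event that the conclusions of \ref{N1} and Lemma~\ref{lm:few} hold and no triple of our couples is exceptional. By \ref{N2} and the choice of $N$, it has probability at least $1-4s^{-20}$.

\begin{lemma}\label{lm:clique}
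Almost surely on $\mathcal E$, the surviving vertices of each window form a clique of size at least $(1-o(1))2s$, and all copies of $K_t$ in these cliques have the same colour.
\end{lemma}

\begin{proof}
Let $\beta$ be a close triple of survivors. By \ref{N1} and \ref{C1} it is not in $\cB$. It is not exceptional, and $x\to y$ holds for none of its pairs. So the seven events are avoided with conditional probability at least $\rho-6\rho/12$, and $\beta$ is repairable. If $\beta$ is active, then it has been repaired.

Suppose that $\beta$ is not active but $A_\beta$ occurs for the final values. Then some of its pairs received new values from triples $\beta_1,\dots,\beta_k$ of survivors. No two of these share a pair, so their third members are distinct. We have found a conflict of type \ref{C3} among the survivors, which is impossible.

Next, $A_{x,y}$ does not occur for any close pair of survivors. If $\pi_{xy}$ is unchanged this holds because $x\not\to y$, and otherwise it holds by the choice of the spare sample. So each window gives a clique. By \ref{N1} and Lemma~\ref{lm:few}, any $T-1$ consecutive sets $X_j$ contain at least $(1-o(1))2s\ge t$ surviving vertices. Hence consecutive cliques share a $K_t$, and the assertion about colours follows from \ref{B2}.
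\end{proof}

\subsection{A light clique}
Let $i$ be the colour of the first $t$ surviving vertices in the first window, and put $i=1$ if this is undefined. The final variables inside the first window depend on which couples of $X_1,\dots,X_{2T}$ survive. This in turn is decided within $X_1,\dots,X_{4T}$, because of the order in which we treated the conflicts. Thus $i$ is determined by the $\sigma$-algebra $\cF'$ generated by $\cF$ and the variables and spare samples attached to subsets of $X_1\cup\dots\cup X_{4T}$. Given $\cF$, this additional randomness is independent of the later sets $X_j$. Therefore \ref{N2} and \ref{N3} remain valid with $\cF'$ in place of $\cF$.

Put $w=w_i$. Choose $c\ge0$ such that, with $\lambda$ denoting Lebesgue measure,
\[
\lambda(w<c)\le1-\delta\le\lambda(w\le c)\,,
\]
and let $f=\max(c-w,0)$. Since $\lambda(w\ge c)\ge\delta$, property \ref{B4} gives $c\le1/(\delta t)$. For a vertex $v$ we abbreviate $w(\xi_v)$ and $f(\xi_v)$ by $w(v)$ and $f(v)$. Let $Z$ be the set of vertices in the last window and let $Z'$ be the set of survivors in $Z$.

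A couple $x$ in the last window is deleted only if it is special, lies in another kind of conflict, or has $x\to y$ for a close couple $y$. All couples involved have indices exceeding $6T$. So \ref{N2}, \ref{N3}, Lemma~\ref{lm:weight}, and~\eqref{eq:arrow} yield
\begin{equation}\label{eq:mass}
\EE\Bigl[\sum_{v\in Z'}f(v)\Bigm|\cF'\Bigr]\ge(1-o(1))\,2s\int f-O(sc\sigma)\,.
\end{equation}

Let $I\subseteq[0,1]$ be determined by $\cF'$ and let $Y$ count the vertices $v\in Z$ with $\xi_v\in I$. For $h=\lceil\log^2s\rceil$, property \ref{N2} gives $\EE[Y^h\mid\cF']\le2(2s\lambda(I)+2h)^h$. Hence $Y\le(1+\delta/10)(2s\lambda(I)+2h)$ with probability at least $1-s^{-20}$. Let $\mathcal E'$ be the event that $\mathcal E$ occurs and this bound holds for $I=\{w>c\}$ and for $I=\{w<c\}$. Then $\PP(\mathcal E')\ge1-s^{-10}$.

On $\mathcal E'$ at least $(1-1.2\delta)2s\ge t$ vertices of $Z'$ have $w(v)\le c$. At most $L=(1-\delta/2)2s$ of them have $f(v)>0$, and $L\ge t$. Let $K$ consist of $t$ vertices of $Z'$ with the smallest values of $w$. By Lemma~\ref{lm:clique} it is a clique of colour $i$. So \ref{B3} shows that, almost surely on $\mathcal E'$,
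\[
1\le\sum_{v\in K}w(v)=tc-\sum_{v\in K}f(v)\le tc-\frac tL\sum_{v\in Z'}f(v)\,.
\]
Outside $\mathcal E'$ the right side is at least $-c|Z|$. By \ref{N2} we have $\EE|Z|^2=O(s^2)$, so by the Cauchy--Schwarz inequality this part contributes at least $-O(s^{-5})$ to its expectation. Now take expectations and use~\eqref{eq:mass}, together with $(1-o(1))2s/L\ge1$ and $tc\le1/\delta$. As $c-f\le w$, we arrive at
\[
1-s^{-10}\le\PP(\mathcal E')\le\EE\Bigl[t\int(c-f)\Bigr]+O(\sigma)+O(s^{-5})\le1-\kappa+O\bigl((\log^4t)/t^2\bigr)\,.
\]
This contradicts $\kappa=(\log^5t)/(2t^2)$, and Proposition~\ref{p:none} is proved. \qed

\section{Clique factors}\label{sec:factor}

We use the following special case of a theorem of Lang~\cite{Lang}.

\begin{thm}\label{thm:lang}
Let $t\ge3$ and $0<d<1$. Suppose that every sufficiently large hypergraph $H$ with $\delta_2(H)\ge d|V(H)|$ has these three properties.
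\begin{enumerate}[label=\upshape(\roman*)]
\item Every vertex lies in a $K_t$.
\item The copies of $K_t$ can be given non-negative weights whose sum is $1$ at every vertex.
\item The lattice generated by the indicator vectors of the copies of $K_t$ contains every integer vector whose coordinate sum is divisible by $t$.
\end{enumerate}
Then $\til(t)\le d$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Fix $0<\gamma<1$, let $t$ be large, and put $\epsilon=1-\cov(t)$. This number is positive, and Theorem~\ref{thm:main}(c) gives $\epsilon\le7(\log t)/t^2$. Since $\cov(t)\le\til(t)$, it suffices to verify (i)--(iii) for $d=1-(1-\gamma)\epsilon$.

Let $H=(V,E)$ be a large $n$-vertex hypergraph with $\delta_2(H)\ge dn$. Every $U\subseteq V$ with $|U|\ge(1-\gamma/2)n$ satisfies
\[
\delta_2(H[U])\ge\Bigl(1-\frac{1-\gamma}{1-\gamma/2}\,\epsilon\Bigr)|U|\,.
\]
Therefore every vertex of $U$ lies in a $K_t$ inside $U$, and Theorem~\ref{thm:main}(a) applies to $H[U]$ both for $t$ and for $t+1$. In particular, (i) holds.

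For~(iii) let $U$ be the vertex set of a $K_{t+1}$-cycle on at least $(1-\gamma/2)n$ vertices. Consecutive vertices $u,u'$ of the cycle lie in a common $K_{t+1}$, so the lattice contains $\mathbf 1_u-\mathbf 1_{u'}$. Hence it contains this vector for all $u,u'\in U$. Every $v\notin U$ lies in a $K_t$ whose other vertices belong to $U$. Subtracting a $K_t$ inside $U$, we see that the lattice contains $\mathbf 1_v-\mathbf 1_u$ for all $u\in U$. These differences and one $K_t$ generate all the required vectors.

Finally, suppose that~(ii) fails. By linear programming duality there is $y\colon V\to[0,\infty)$ with $\sum_{v\in V}y(v)<n/t$ such that $\sum_{v\in K}y(v)\ge1$ for every copy $K$ of $K_t$. Let $U$ consist of $\lceil(1-\gamma/2)n\rceil$ vertices with the smallest values of $y$. Let $c$ be the largest value of $y$ on $U$, and put $f=\max(c-y,0)$. Then $f$ vanishes outside $U$, and its average $\bar f$ over $V$ exceeds $c-1/t$. So every copy $K$ of $K_t$ in $U$ satisfies
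\[
\sum_{v\in K}f(v)\le tc-1<t\bar f\,.
\]
As every vertex of $U$ lies in such a copy, we have $0\le f(v)<t\bar f$ for all $v\in U$. By Theorem~\ref{thm:main}(a), disjoint copies of $K_t$ in $U$ cover all but at most $n(\log^5t)/t^2+t$ vertices of $U$. Summing $f$ over $U$ we obtain
\[
n\bar f\le|U|\bar f+\Bigl(\frac{\log^5t}{t^2}\,n+t\Bigr)t\bar f\,.
\]
Since $\bar f>0$, this is impossible when $t$ is large in terms of $\gamma$ and $n$ is large in terms of $t$.
\end{proof}

\end{document}
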